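# Provable and unsupervised phase classification from mean features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-driven indicators of phase transitions are widely used, but they can miss a change of phase altogether. Here, we show that the mean-based method can be made provably complete by dividing the change of each mean feature by its response to local operations. For an arbitrary line-scan of lattice states, the largest value of the new indicator converges to the least speed of a quasi-local evolution that follows the scan. It therefore stays bounded within gapped phases and diverges between any two distinct phases, including topological and mixed-state phases. The method uses snapshots alone and reduces to a convex program. As an example, we prove that it locates the erasure transition of the toric code, where all local expectation values are polynomials and the Fisher information is minimal.

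---

Many phases of matter have no local order parameter, and for many others the order parameter is not known in advance [1]. Machine learning offers a way to infer phase diagrams directly from snapshots of a system [2]. To be trusted on an unexplored system, such a method should work without labels and explain its output. It should also be guaranteed to respond whenever the phase changes. This last requirement has been the hardest to meet.

A particularly transparent scheme is the *mean-based method* of Arnold, Schäfer, Žonda, and Lode [3]. Its indicator is the Euclidean distance between mean input features at neighboring parameter values. The authors demonstrated it on the Falicov-Kimball model and suggested that it extends to quantum and topological transitions. Later work derived the optimal outputs of related learning schemes [4], tied their indicators to the Fisher information [5,6], and estimated the Fisher information directly [7]. All these methods measure how much the state changes. A transition can, however, occur where the state changes very little.

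Existing rigorous approaches need more input or give one-sided information. The guarantees of Ref. [8] assume phase labels. The certified algorithm of Liu, Preskill, and Huang [9] is unsupervised and efficient. However, it takes the Hamiltonian family as input and evolves and probes its ground states, and its guarantee of a detectable response assumes an inverse-polynomial finite-size gap. Closest to our approach are methods that search for paths between states [10] or use circuit complexity [11,12]. Che *et al.* [11] advocate this complexity as the ideal distance and replace it by computable lower bounds. For noisy states, a finite Markov length suffices to reverse a given local dissipative evolution [13].

Here, we introduce the *response-based method*, which keeps the difference of means of Ref. [3] and changes the norm in which it is measured. Our key result is an exact formula for the limit of its indicator, valid for every line-scan. To our knowledge, it is the first indicator computed from snapshots alone that is proven both to stay bounded in gapped phases and to detect every change of phase. All proofs are given in the Supplemental Material (SM).

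We consider states $\omega_p$, $p\in[0,1]$, of the lattice $\mathbb Z^D$ with a fixed finite dimension per site. We assume no Hamiltonian, purity, translation invariance, or continuity in $p$. Let $B(x,n)$ be the cube of radius $n\ge0$ around site $x$, and let $B_n=B(0,n)$. At resolution $r$, a *feature* is a Hermitian observable $A$ supported in $B_r$.

The grid spacing $\Delta p$ is the largest power of $1/2$ not exceeding $r^{-2D-3}$, and the tolerance is $\tau=\Delta p/r$. At each grid point, the snapshots provide a density matrix $\bar\rho_p$ on $B_{2r}$ with means $\langle A\rangle_p=\operatorname{tr}\bar\rho_pA$. Our only assumption on the data is that $\bar\rho_p$ is within $\tau/10$ of the true marginal in trace norm. Randomized single-site measurements achieve this on the whole grid, with probability at least $1-r^{-2}$, from $e^{O(r^D)}$ snapshots.

A notion of phase is fixed by the local operations that count as harmless [14,15]. We call these *moves*. On a cube $Z$ they have the form

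$$G(A)=i[K,A]+\gamma\,[\mathcal E(A)-A],\qquad \gamma\ge0,\quad \|K\|+\gamma\le1, \tag{1}$$

where $K$ is Hermitian, $\mathcal E$ is a channel in the Heisenberg picture, and both act on $Z$. We choose a compact convex set $\mathcal G_Z\ni0$ of moves for each cube. All moves are allowed for mixed-state phases. Those with $\gamma=0$ describe ground-state phases, and symmetric $K$ describe phases protected by an on-site symmetry.

We assign the weight $w_Z=e^{-\sqrt n}$ to $Z=B(x,n)$. A generator $\mathcal L=\sum_Z\mathcal L_Z$ has *speed* at most $M$ if $\mathcal L_Z\in Mw_Z\mathcal G_Z$ for all $Z$. A *flow* is the evolution under a time-dependent generator of bounded speed. Two states are in the same phase if flows of finite duration map each onto the other.

Below, interval endpoints are dyadic rationals. Let $v[a,b]\in[0,\infty]$ be the infimum of all $M$ with the following property. One flow of speed at most $M$, with $p$ as its time, starts from $\omega_a$ and passes through $\omega_p$ at every dyadic $p\in[a,b]$. A second one does so backward from $\omega_b$.

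The indicator of Ref. [3] can be written as $\sup_{\mathbf a}\mathbf a\cdot(\bar{\mathbf x}'-\bar{\mathbf x})/\|\mathbf a\|$, where $\bar{\mathbf x}$ and $\bar{\mathbf x}'$ are neighboring mean feature vectors. We replace its denominator by the *response*

$$\chi_p(A)=\sum_{Z\subset B_{2r}}w_Z\max_{G\in\mathcal G_Z}\langle G(A)\rangle_p . \tag{2}$$

The response is computed from the same snapshots, and no move is applied in the experiment. For unitary moves, the maximum equals $\|\operatorname{tr}_{Z^c}[A,\bar\rho_p]\|_1$. For neighboring grid points $p$ and $p'$ we define

$$I_r(p\to p')=\sup_A\frac{\big(\langle A\rangle_{p'}-\langle A\rangle_p-\tau\|A\|\big)_+}{\Delta p\;\chi_p(A)}, \tag{3}$$

with $0/0=0$ and $x/0=\infty$ for $x>0$. The *response indicator* $I_r(p)$ is the larger of $I_r(p\to p+\Delta p)$ and $I_r(p+\Delta p\to p)$.

This indicator has a direct interpretation (Sec. S2 in SM). The value of Eq. (3) is exactly the least speed of a generator on $B_{2r}$ that fits the observed step, in the sense that

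$$\big|\langle A\rangle_{p'}-\langle A\rangle_p-\Delta p\,\langle\mathcal LA\rangle_p\big|\le\tau\|A\|\quad\text{for all features }A. \tag{4}$$

Finding this speed is a semidefinite program, so no model is trained. A small value comes with an explicit local transformation between the neighboring data sets. A large value comes with a feature whose change no slow generator can explain. This feature plays the role of an automatically constructed order parameter.

Our key result is that, for every line-scan and every choice of moves,

$$\boxed{\ \lim_{r\to\infty}\ \max_{a\le p<b}I_r(p)=v[a,b].\ } \tag{5}$$

If $\omega_a$ and $\omega_b$ are in different phases, then $v[a,b]=\infty$ and the indicator diverges. The order of the transition and the rate at which a gap closes play no role. Conversely, $v[a,b]$ is finite along smooth, uniformly gapped paths of local Hamiltonians, and along weakly mixing paths of classical Gibbs states (Sec. S1 in SM). In particular, if a scan is gapped except at one point $p_c$ that separates two phases, every maximizer of $I_r$ converges to $p_c$. The extension to topological transitions proposed in Ref. [3] is thus realized by the norm in Eq. (3).

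The duality between Eqs. (3) and (4) is of the kind familiar from optimal transport [16], and fitting local generators to states or local data is an established idea [17]. What Eq. (5) adds is that noisy single-step fits on a finite window assemble into an exact evolution of the infinite system, with no loss in speed.

We next ask how much data is needed. Let $\omega_0$ be a product state and $\omega_1$ the toric code [18], each dressed by an arbitrary unitary circuit that spreads supports by at most $\xi$. There are absolute constants $c_*,r_0>0$ such that every scan between these states obeys

$$\max_pI_r(p)\ge c_*\sqrt r\qquad\text{for }r\ge\max(r_0,500\,\xi) \tag{6}$$

(Sec. S3 in SM). Hence $e^{O(\xi^2)}$ snapshots per point produce a peak above any fixed threshold, independently of the system size. Known hardness results [19,20] imply that no snapshot method improves this dependence on $\xi$, apart from the constant in the exponent, in systems of size polynomial in $\xi$ (Sec. S4 in SM). For free fermions, two-point functions suffice as features, and Eq. (5) holds at a cost polynomial in $r$.

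As a physical system, we take the toric code under erasure. Each qubit is independently replaced by a maximally mixed one with probability $p$, and a flag records the event. The code loses its information at $p=1/2$ [21]. Every local mean is a polynomial in $p$, so the indicator of Ref. [3], divided by $\Delta p$, stays bounded for any fixed set of local features. The quantum Fisher information of $N$ qubits with their flags is $N/[p(1-p)]$, which is *smallest* at the transition. The optimal outputs of the learning schemes in Refs. [4–7] are the same as for an erased product state, which has no transition (Sec. S4 in SM).

The response indicator, with all moves allowed, does find this transition. For every $0<\delta<1/4$ and all large $r$,

$$\max_{\delta\le p\le1-\delta,\ |p-1/2|\ge\delta}I_r(p)\le e^{C_\delta\sqrt{\ln r}},\qquad \max_{|p-1/2|<\delta}I_r(p)\ge c_*\sqrt r \tag{7}$$

(Sec. S3 in SM). The first bound grows more slowly than any power of $r$. The maximizer on $[\delta,1-\delta]$ therefore converges to $1/2$, although the method is told nothing about the code or the noise.

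The results have limitations. They are asymptotic, the constants are not optimized, and we report no numerical tests. A gapless phase may be flagged throughout. A first-order line is flagged even if it could be bypassed elsewhere in parameter space. When the Hamiltonian is known and coherent control is available, Ref. [9] resolves small gaps at far lower cost.

In conclusion, normalizing mean features by their local response turns the mean-based method into an exact test of whether a line-scan can be followed by quasi-local operations. The test explains both of its outcomes and detects transitions to which the Fisher information is blind. Restricting Eq. (3) to a few features can only lower the indicator, so it creates no false peaks. Finding small feature sets that remain complete for given interacting models is a natural next step.

---

# Supplemental Material

We first derive a light-cone estimate for flows and give two classes of scans with finite speed. We then prove Eqs. (4) and (5). Next, we treat the toric code, and finally we compare with other methods. Distances are taken in the maximum norm, and $C$ denotes constants independent of $r$.

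## S1. Quasi-local flows

### S1.1. Light cone

A flow acts on observables through $\partial_t\Phi_{s,t}=\Phi_{s,t}\mathcal L_t$ and maps a state $\omega$ to $\omega\circ\Phi_{s,t}$. It is a contraction. Let $T=\int M\,dt$ be its integrated speed, and let $\Phi^\Lambda$ retain only the terms with $Z\subset\Lambda$. Set

$$g(s)=\tfrac12\sqrt s,\qquad \Gamma=4\sum_{Z\ni0}|Z|\,w_Z\,e^{g(\operatorname{diam}Z)} .$$

The sum converges because $g(2n)=\sqrt{n/2}$. If $A$ is supported in $X$ and $\operatorname{dist}(X,\Lambda^c)\ge\ell$, then

$$\|\Phi(A)-\Phi^\Lambda(A)\|\le|X|\,\|A\|\,e^{\Gamma T-g(\ell)}. \tag{S1}$$

This is a Lieb-Robinson estimate [22]. We derive it in a dilated form, which is needed in Sec. S3.

*Dilation* – Take a piecewise constant generator on a finite region. For each term $Mw_ZG$, evolve continuously with the Hamiltonian $Mw_ZK$ and run a Poisson clock of rate $Mw_Z\gamma$. When the clock rings, apply a unitary dilation of $\mathcal E$ with a fresh ancilla in the state $|0\rangle$, assigned to the center of $Z$.

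For each realization of the clocks, the Heisenberg operator $\tilde A$ is a unitary conjugate of $A$. Moreover, $\Phi(A)=\mathbb E\langle0|\tilde A|0\rangle$, where the bracket refers to the ancillas and $\mathbb E$ to the clocks. Define $\tilde A^\Lambda$ with the same clocks. We show that

$$\mathbb E\|\tilde A-\tilde A^\Lambda\|\le|X|\,\|A\|\,e^{\Gamma T-g(\ell)}. \tag{S2}$$

*Spreading* – Apply the conjugations from the last to the first, and count time in this order. Let $\mathcal T_y$ be the normalized partial trace over site $y$ and its ancillas. Put $c_y=\|\tilde A^\Lambda-\mathcal T_y\tilde A^\Lambda\|$ and $c_Z=\sum_{z\in Z}c_z$.

By telescoping, $\tilde A^\Lambda$ is within $c_Z$ of an operator that acts trivially on $Z$. A jump on $Z$ therefore changes it by at most $2c_Z$, and the Hamiltonian term changes it at a rate of at most $2Mw_Z\|K\|c_Z$. The change of $c_y$ is at most twice as large if $y\in Z$, and it vanishes if $y\notin Z$. Hence

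$$\partial_t\,\mathbb Ec_y\le4M\sum_{Z\ni y}w_Z\,\mathbb Ec_Z .$$

Let $u=\sum_ye^{g(\operatorname{dist}(y,X))}\,\mathbb Ec_y$. Since $g$ is increasing and subadditive, $\partial_tu\le\Gamma Mu$. Initially $u\le2|X|\|A\|$, so $u\le2|X|\|A\|\exp(\Gamma\int M\,dt)$.

*Truncation* – Terms inside $\Lambda$ conjugate $\tilde A$ and $\tilde A^\Lambda$ alike and preserve their distance. If $z\in Z\not\subset\Lambda$, then $g(\ell)\le g(\operatorname{dist}(z,X))+g(\operatorname{diam}Z)$. Thus

$$\partial_t\,\mathbb E\|\tilde A-\tilde A^\Lambda\|\le2M\sum_{Z\not\subset\Lambda}w_Z\,\mathbb Ec_Z\le\tfrac12\Gamma M\,e^{-g(\ell)}u .$$

Integration gives Eq. (S2), and averaging gives Eq. (S1). The latter extends to measurable time dependence by piecewise constant approximation. It also shows that $\Phi^\Lambda(A)$ converges as $\Lambda\to\mathbb Z^D$. This defines flows on the infinite lattice, which inherit Eq. (S1) and the composition law.

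### S1.2. Scans of finite speed

*Gapped ground states* – We use the following result on quasi-adiabatic continuation [23]. Let $H(p)$ have finite range, with terms and continuous $p$-derivatives that are uniformly bounded. Suppose that its finite-volume ground-state sector is separated by a gap, uniformly in the volume and in $p\in[a,b]$. Then the projector onto this sector is transported by a Hamiltonian whose terms on $B(x,n)$ have norm $O(e^{-cn/\ln^2n})$, and this evolution has a thermodynamic limit. The terms inherit any on-site symmetry of the terms of $H$.

This decay is faster than $w_Z$, and the evolution can be reversed. Hence $v[a,b]<\infty$ when $\omega_p$ is the thermodynamic limit of the normalized projector.

*Classical Gibbs states* – A related construction for quantum Gibbs states is given in Ref. [24]. Let $\mu_p\propto e^{-\sum_xh_x(p)}$, where the $h_x$ are translates of each other, supported in $B(x,R)$, and continuously differentiable in $p$. We assume weak mixing, uniformly in $p$. This means that the conditional mean of a local function near $x$, given the spins outside $B(x,n)$, varies by $O(e^{-cn})$ with those spins.

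Work on a torus. Let $f_{x,n}$ be this conditional mean for $f_{x,-1}=\partial_ph_x$, and put $d_{x,n}=f_{x,n-1}-f_{x,n}$. Then $|d_{x,n}|\le\gamma_n=Ce^{-cn}$, the function $d_{x,n}$ has zero mean given the spins outside $B(x,n)$, and

$$\partial_p\mu_p=-\sum_{x}\sum_{n\ge0}d_{x,n}\,\mu_p .$$

Let $\mathcal E^\pm_{x,n}$ resample $B(x,n)$ from its conditional law multiplied by $1\mp d_{x,n}/\gamma_n$. This is a stochastic map on $B(x,n+2R)$. Under $\gamma_n(\mathcal E^\pm_{x,n}-\mathrm{id})$, the measure changes at the rate $\mp d_{x,n}\mu_p$.

The sum of these terms generates the scan in either direction, with a speed bounded uniformly in the size of the torus. Terms of fixed radius do not depend on that size, the torus measures converge by weak mixing, and Eq. (S1) holds on a torus as well. The infinite-volume limit gives $v[a,b]<\infty$.

## S2. Response-based method

### S2.1. Dual form and data

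Consider the linear functionals on features of the form $A\mapsto\Delta p\langle\mathcal LA\rangle_p+\varphi(A)$. Here $\mathcal L$ is a generator on $B_{2r}$ of speed at most $M$, and $|\varphi(A)|\le\tau\|A\|$. These functionals form a compact convex set. Since each $\mathcal L_Z$ and $\varphi$ can be chosen independently, its support function is

$$M\,\Delta p\,\chi_p(A)+\tau\|A\| .$$

By the separation theorem, the functional $A\mapsto\langle A\rangle_{p'}-\langle A\rangle_p$ belongs to this set exactly when it never exceeds the support function. Thus Eq. (4) has a solution of speed at most $M$ if and only if $I_r(p\to p')\le M$. For the classes of moves named in the main text, the constraints are semidefinite in $K$ and in the Choi matrix of $\gamma\mathcal E$.

To obtain $\bar\rho_p$, expand the marginal in a product operator basis with $e^{O(r^D)}$ elements. Informationally complete single-site measurements give an unbiased estimator of each coefficient, bounded by $e^{O(r^D)}$. Hoeffding's inequality, a union bound, and projection onto the density matrices yield the stated sample size. The failure probabilities $r^{-2}$ are summable, so the limits below hold almost surely.

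A generator on $B_{2r}$ obeys $\|\mathcal LA\|\le CMr^D\|A\|$. Exchanging estimated and true means in Eq. (4) therefore changes its left-hand side by at most

$$(2+CM\Delta p\,r^D)\,\frac{\tau}{10}\|A\|\le\frac\tau2\|A\| \tag{S3}$$

for $M\le r$ and large $r$.

### S2.2. Composition of fitted steps

Let $c_*=1/(100\,\Gamma)$. Consider states $\sigma_0,\dots,\sigma_J$ with $J\le1/\Delta p$, and generators $\mathcal L_j$ on $B_{2r}$ with speeds $M_j$. Assume that, for all features,

$$|\sigma_{j+1}(A)-\sigma_j(A+\Delta p\,\mathcal L_jA)|\le2\tau\|A\|,\qquad M_j\le r^{9/4},\qquad T=\Delta p\sum_jM_j\le c_*\sqrt r . \tag{S4}$$

We claim that $\Phi=e^{\Delta p\mathcal L_0}\cdots e^{\Delta p\mathcal L_{J-1}}$ satisfies

$$|\sigma_J(A)-\sigma_0(\Phi A)|\le Cr^{-1/4}\|A\| \tag{S5}$$

for every feature supported in $B_{r/2}$.

Take $\|A\|=1$, and put $A_J=A$ and $A_j=e^{\Delta p\mathcal L_j}A_{j+1}$. Then

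$$\sigma_J(A)-\sigma_0(\Phi A)=\sum_j\big[\sigma_{j+1}(A_{j+1})-\sigma_j(e^{\Delta p\mathcal L_j}A_{j+1})\big].$$

The operator $A_{j+1}$ need not be a feature, because it may extend beyond $B_r$. By Eq. (S1) with $\Lambda=B_r$, it lies within $|B_r|e^{\Gamma T-g(r/2)}\le|B_r|e^{-\sqrt r/3}$ of a feature of norm at most one. We substitute this feature in the $j$th term and use Eq. (S4), together with

$$\|e^{\Delta p\mathcal L_j}-\mathrm{id}-\Delta p\,\mathcal L_j\|\le C(M_j\Delta p\,r^D)^2 .$$

The sum is then bounded by

$$2J|B_r|e^{-\sqrt r/3}+2J\tau+C\,r^{9/4}\,T\,\Delta p\,r^{2D}.$$

The first term decays faster than any power of $r$. The second is at most $2/r$, and the third is $O(r^{-1/4})$. This proves Eq. (S5).

### S2.3. Derivation of the limit

*Upper bound* – Let flows of speed at most $M$ follow the scan. For neighboring grid points, $\omega_{p'}=\omega_p\circ\Phi$, where $\Phi$ has duration $\Delta p$. Let $\mathcal L$ be the time average of the terms of its generator that lie inside $B_{2r}$. By convexity, $\mathcal L$ has speed at most $M$. Equation (S1) and a first-order Dyson expansion give, for every feature,

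$$\|\Phi(A)-A-\Delta p\,\mathcal LA\|\le\Big[|B_r|e^{\Gamma M\Delta p-g(r)}+C(M\Delta p\,r^D)^2\Big]\|A\|=o(\tau)\|A\| .$$

By Eq. (S3), this generator satisfies Eq. (4) for large $r$, uniformly over all steps in both directions. Hence $\limsup_r\max_pI_r(p)\le v[a,b]$.

*Lower bound* – Suppose that $\max_pI_r(p)\le M<\infty$ along a sequence of resolutions. The forward solutions of Eq. (4) define piecewise constant generators $\mathcal L^{(r)}(p)$ on $[a,b]$, with flows $\Phi^{(r)}$. By Eq. (S3), they satisfy Eq. (S4) for the true states when $r$ is large.

For each cube $Z$, the function $p\mapsto\mathcal L^{(r)}_Z(p)$ takes values in the finite-dimensional compact convex set $Mw_Z\mathcal G_Z$. A diagonal subsequence converges weakly in $L^2([a,b])$ for all $Z$ at once. By convexity, the limit takes values in the same sets almost everywhere. It therefore generates a flow $\Phi$ of speed at most $M$.

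Fix a finite region $\Lambda$. Each term of the Dyson series of $\Phi^{(r),\Lambda}_{a,p}$ is an integral of a product of weakly convergent functions of separate time variables, so it converges. The series is uniformly dominated, and hence $\Phi^{(r),\Lambda}_{a,p}\to\Phi^\Lambda_{a,p}$. Since Eq. (S1) is uniform in $r$, it follows that $\Phi^{(r)}_{a,p}(A)\to\Phi_{a,p}(A)$ for every local $A$.

Every dyadic $p$ eventually lies on the grid, and every local Hermitian $A$ is eventually a feature in $B_{r/2}$. Equation (S5) then gives

$$\omega_p(A)=\omega_a(\Phi_{a,p}A).$$

The same argument applies to the backward steps, so $v[a,b]\le M$. Thus $\liminf_r\max_pI_r(p)\ge v[a,b]$, which completes the proof of Eq. (5).

### S2.4. Restricted features

The derivation also applies to any linear space of observables that the moves preserve. The flow then reproduces the means of those observables.

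*Classical snapshots* – The features are functions of the spins, and the moves are stochastic maps with $K=0$. Equation (4) becomes a linear program whose data are the pattern frequencies.

*Free fermions* – Take $\gamma=0$, and let the features and $K$ be quadratic. Section S1.1 holds for even operators if $\mathcal T_y$ averages over conjugation by products of the Majorana operators at $y$. Quadratic flows preserve Gaussian states, which are determined by their two-point functions, so Eq. (5) holds for Gaussian scans. Gapped quadratic Hamiltonians have finite $v$, because their quasi-adiabatic generator is quadratic. Only $O(r^{2D})$ means are needed, each to inverse-polynomial accuracy. The norm of a traceless quadratic Hermitian operator is proportional to the trace norm of its coefficient matrix, so the semidefinite program also has polynomial size.

## S3. Toric code

We place qubits on the edges of $\mathbb Z^2$ and assign two edges to each site. The toric code is stabilized by the products of Pauli $\mathsf Z$ along closed loops and of Pauli $\mathsf X$ along closed dual loops.

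### S3.1. Growth of the indicator

We use a quantitative version of the string-operator arguments of Ref. [25].

*Three-operator inequality* – Let $|0\rangle$ be a product vector. Let $P_1,P_2,Q$ be unitaries with supports $S_1,S_2,S_Q$ such that $S_1\cap S_2\cap S_Q=\emptyset$. Then

$$\eta=\max\big\{\|(P_1-P_2)|0\rangle\|,\ \|(Q-1)|0\rangle\|,\ \|(QP_1+P_1Q)|0\rangle\|\big\}\ge\tfrac25 . \tag{S6}$$

To see this, let $\Pi$ project all sites outside $S_2$ onto $|0\rangle$. Then $\Pi P_1|0\rangle=W|0\rangle$ for a contraction $W$ on $S_1\cap S_2$, and $W$ commutes with $Q$. Since $\Pi$ fixes $P_2|0\rangle$, we have $\|(P_1-W)|0\rangle\|\le\eta$. It follows that $\|(Q-1)P_1|0\rangle\|\le3\eta$.

On the other hand, the identity $(Q+1)P_1=(QP_1+P_1Q)+P_1(1-Q)$ gives $\|(Q+1)P_1|0\rangle\|\le2\eta$. The two vectors differ by $2P_1|0\rangle$, so $2\le5\eta$.

*Choice of loops* – Let $s=\lfloor r/10\rfloor$. Take the $\mathsf Z$ loop around $[-2s,s]^2$ and cut it at the corners $(-2s,-2s)$ and $(s,s)$ into strings $P_1$ and $P_2$. Let $Q$ be the dual $\mathsf X$ loop around $[-s-\frac12,2s+\frac12]^2$. It crosses $P_1$ once, so $QP_1=-P_1Q$. Both cuts are at a distance of at least $s-1$ from $Q$. For large $r$, the three supports have no common site even after each is enlarged by $3r/500$.

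*Obstruction* – We show that Eq. (S4) cannot hold for large $r$ if $\sigma_0$ is a product state and both $\sigma_J(P_1P_2)$ and $\sigma_J(Q)$ equal $1-o(1)$.

Suppose that it does. Purify $\sigma_0$ site by site, and dilate $\Phi$ as in Sec. S1.1. The initial vector $|0\rangle$, including all ancillas, is then a product over sites. Equation (S5) gives

$$\mathbb E\|(\tilde P_1-\tilde P_2)|0\rangle\|^2=2-2\sigma_0(\Phi(P_1P_2))=o(1),\qquad \mathbb E\|(\tilde Q-1)|0\rangle\|^2=o(1),$$

while $\tilde Q$ and $\tilde P_1$ anticommute exactly.

Now truncate the evolution of each operator to a neighborhood of width $\ell=r/500$ around its support. The truncated operators are still unitary. Since $g(\ell)>\sqrt r/50$ and $\Gamma T\le\sqrt r/100$, Eq. (S2) bounds the expected errors by $Cr^2e^{-\sqrt r/100}$. The truncated operators thus have $\mathbb E\eta=o(1)$. This contradicts Eq. (S6), which holds for every realization of the clocks.

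*Dressed endpoints* – In the setting of Eq. (6), we conjugate the strings by the circuit that dresses $\omega_1$. Their loop expectation values in $\omega_1$ are then equal to one. After the truncated evolution, we pull them back through the circuit that dresses $\omega_0$. The supports grow by at most $2\xi+\ell\le3r/500$ in total, so the obstruction persists.

If $\max_pI_r(p)<c_*\sqrt r$, the fitted generators would satisfy Eq. (S4), by Eq. (S3). This is impossible, which proves Eq. (6).

### S3.2. Erasure

Let $U$ be the random set of intact edges, and let $\sigma_U$ be the state conditioned on $U$, including the flags. Its qubits are in the stabilizer state whose group is generated by the loops and dual loops contained in $U$. For a feature $A$, the mean $\omega_p(A)=\mathbb E\,\sigma_U(A)$ depends on $O(r^2)$ independent flags. Hence

$$\partial_p\omega_p(A)=\sum_{e\in B_r}\mathbb E\big[\sigma_{U\setminus e}(A)-\sigma_{U\cup e}(A)\big],\qquad|\partial_p^2\omega_p(A)|\le Cr^4\|A\| . \tag{S7}$$

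*Forward steps* – Let $\mathcal D_e$ erase the edge $e$. The generator $(1-p)^{-1}\sum_{e\in B_r}(\mathcal D_e-\mathrm{id})$ reproduces the first derivative exactly. Its speed is at most $2/(1-p)$.

*Backward steps* – For an edge $e$ at site $x$, define a channel $\mathcal R_e$ on $B(x,n)$. It reads the flags in this cube and does nothing if $e$ is intact. Otherwise, it proceeds as follows:

1. If $U\cup e$ contains a loop through $e$ within the cube, it measures one such $\mathsf Z$ loop and applies $\mathsf X_e$ on outcome $-1$.
2. If $U\cup e$ contains a dual loop through $e$ within the cube, it measures one such $\mathsf X$ loop and applies $\mathsf Z_e$ on outcome $-1$.
3. It marks $e$ as intact.

In each of the first two steps, the measured loop and the correction commute with all stabilizers already present, and they anticommute with each other. The step therefore adds that loop to the stabilizer group. Any two loops of the same type through $e$ differ by loops within $U$. Thus $\mathcal R_e$ maps $\sigma_U$ exactly to $\sigma_{U\cup e}$, unless for one of the two types a loop through $e$ exists but none lies within the cube. Call this exception $F_e$. It does not depend on the flag of $e$.

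*Probability of failure* – Suppose that the exception occurs for a direct loop. The endpoints of $e$ are then connected in $U\setminus e$, but not within the cube. An intact path therefore leads from $e$ to distance $n-O(1)$.

Moreover, within the cube the endpoints are separated by a minimal cut consisting of $e$ and erased edges. This cut is a cycle in the planar dual of the cube. It must pass through the outer face, since otherwise it would separate the endpoints in all of $\mathbb Z^2$. An erased dual path therefore also reaches distance $n-O(1)$. The case of dual loops is the same with the two lattices exchanged.

For bond percolation on $\mathbb Z^2$ at density below $1/2$, the probability of connecting to distance $n$ decays exponentially [26]. If $|p-1/2|\ge\delta/2$, either the intact or the erased edges have density at most $1/2-\delta/2$. Hence $\Pr(F_e)\le C_\delta e^{-c_\delta n}$, uniformly in such $p$.

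*Away from the transition* – Choose $n=\lceil4\ln r/c_\delta\rceil$ and

$$\mathcal L=\frac1p\sum_{e\in B_r}(\mathcal R_e-\mathrm{id}).$$

This generator lies in $B_{2r}$ and has speed at most $2e^{\sqrt n}/p$. The factor $1/p$ cancels the probability that $e$ is erased. Equation (S7) then gives

$$|\omega_{p-\Delta p}(A)-\omega_p(A+\Delta p\,\mathcal LA)|\le C_\delta\big(\Delta p\,r^2e^{-c_\delta n}+\Delta p^2r^4\big)\|A\|=o(\tau)\|A\| , \tag{S8}$$

uniformly for $\Delta p\le p\le1$ with $|p-1/2|\ge\delta/2$. The forward generator obeys the same estimate. Together with Eq. (S3), this proves the first bound in Eq. (7).

*At the transition* – Suppose that $I_r(p)<c_*\sqrt r$ whenever $|p-1/2|<\delta$. Follow the scan backward from $p=1$ to the smallest grid point $p_0\ge r^{-2}$. Use the fitted generators inside this window and those of Eq. (S8) outside it. For large $r$, all speeds are below $r^{9/4}$, and

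$$T\le(2\delta+\Delta p)\,c_*\sqrt r+Ce^{\sqrt n}\ln r\le c_*\sqrt r .$$

Thus Eq. (S4) holds. However, the state at $p=1$ is a product state, and at $p_0$ both loops have expectation value $(1-p_0)^{O(r)}=1-O(1/r)$. This contradicts the obstruction of Sec. S3.1 and proves the second bound in Eq. (7).

## S4. Alternative phase classification methods

*Methods based on distinguishability* – On any set of $N$ edges, the erased code is obtained from $N$ independent coins of bias $p$ by a channel that does not depend on $p$. Reading the flags inverts this channel. Every distance between such marginals that obeys data processing, and likewise the Fisher information, therefore equals that of the coins. For a measurement that reads the flags, the posterior distribution of $p$ depends only on the number of erasures. The optimal predictions of Refs. [4–7] are functions of this posterior. They are thus unchanged if the toric code is replaced by a product state.

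*Number of snapshots* – The following lower bound is a consequence of Refs. [19,27]; see also Ref. [20]. Divide a finite system of $N$ qubits into square patches of $m=\Theta(\xi^2)$ qubits, ordered along a snake. A two-layer brickwork of Haar-random unitaries on neighboring patches spreads supports by at most $\xi$. It forms an $\varepsilon$-approximate unitary $k$-design whenever $m\ge\log_2(Nk^2/\varepsilon)$ [19]. Moreover, the outcomes of $k$ possibly adaptive single-copy measurements on a Haar-random state are within $O(k^2/2^N)$, in total variation, of those on the maximally mixed state [27].

Compare a constant scan, given by a product state dressed with such a circuit, to a scan that jumps from this state to an independently dressed toric code. With $k$ snapshots in total, the two outcome distributions differ by $O(Nk^2/2^m)$. Any method that tells them apart therefore needs $k\ge2^{\Omega(\xi^2)}/\sqrt N$. For $N$ polynomial in $\xi$, this matches the cost implied by Eq. (6) up to the constant in the exponent.
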